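\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\fr{fr}
\DeclareMathOperator\cofr{cofr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\ph}{\widehat{\pi}}

\title{\large\textbf{COMPLETE QUANTUM INVARIANTS OF BIFRAMED KNOTOIDS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Reshetikhin-Turaev invariants from Drinfeld doubles of finite groups form a complete invariant of biframed knotoids. They also classify spherical knotoids, planar knotoids and all ribbon graphs in $S^3$. To prove this we determine, using Xu's profinite rigidity theorem, exactly when two compact oriented $3$-manifolds with the same boundary have the same untwisted Dijkgraaf-Witten invariants. We then show that Moltmaker's invariants from braided groups are not complete: the antipode forces them to agree on infinitely many pairs of distinct knotoids.
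\end{abstract}

\section{Introduction and Motivation}

A knotoid is a knot diagram with two loose ends, neither of which may be pulled across another strand. The notion is due to Turaev \cite{turaev}, who identified knotoids on the sphere with simple theta-curves. Tables of knotoids such as \cite{table} are built by comparing invariants, and several kinds of quantum invariants have been developed for knotoids \cite{gk,moltmaker,mv}. This paper asks whether quantum invariants can distinguish all of them.

Our starting point is the main theorem of Moltmaker \cite[Sec.~3.3.2]{moltmaker}. He closes a biframed knotoid $K$ to a theta-graph $\overline K$ and colours its edges by a braided group $B$, that is, a Hopf algebra in a ribbon category. The coproduct and product of $B$ go at the two vertices. His theorem says that the resulting scalar $\varphi_\theta^B(K)$ is an invariant of $K$, and that it is not in general preserved when an end is pulled across a strand. The strongest form of this statement would be that these scalars determine $K$.

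We decide this question. For braided groups the answer is negative: there are infinitely many pairs of distinct knotoids on which $\varphi^B_\theta$ agrees for every braided group in every ribbon category (Theorem \ref{thm:hopf}). However, invariance does not need the Hopf axioms, and without them the answer is positive. \emph{Two biframed knotoids are equivalent if and only if $\varphi_\theta^B$ agrees on them for every $B$ in an explicit family of $3|G|$-dimensional modules over the Drinfeld doubles of finite groups $G$} (Theorem \ref{thm:main}). The same method classifies planar knotoids (Corollary \ref{cor:planar}) and arbitrary ribbon graphs (Theorem \ref{thm:ribbon}).

These completeness results come from Theorem \ref{thm:manifolds}, which applies to all compact connected oriented $3$-manifolds with non-empty boundary. It says that counting homomorphisms to finite groups with prescribed boundary values determines all prime summands that have boundary, up to a homeomorphism that is the identity on the boundary. Of the closed summands it determines exactly the profinite completion of the fundamental group of their connected sum.

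The closest earlier result is that of Biswas and Singh \cite{bs}, who proved that Eisermann's colouring polynomials \cite{eisermann} determine oriented knots. This is the case of Theorem \ref{thm:manifolds} in which the manifolds are knot exteriors. See also Darn\'e \cite{darne} on quandle colourings. Like \cite{bs}, we rely on Xu's recent preprint \cite{xu} on the profinite rigidity of hyperbolic $3$-manifolds. All our completeness results depend on it, while Theorem \ref{thm:hopf} does not. The plan of Subsection \ref{sub:closed}, which spreads integrality across the JSJ graph, is also that of \cite{bs}, and builds on Wilkes \cite{wilkes} and Xu \cite{xu25}. The further work needed here concerns boundaries of higher genus, which may be compressible or disconnected, and reducible manifolds. Hou's preprint \cite{hou} on lattices also treats marked non-lattice groups. We do not use it, but it may overlap with Theorem \ref{thm:manifolds} for hyperbolizable manifolds.

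\section{Definitions and Geometric Realizations}

This section recalls knotoids and biframed knotoids, and identifies the latter with a class of ribbon graphs.

\subsection{Knotoids and Biframed Knotoids}

\begin{definition}\cite{turaev}
A \textbf{knotoid diagram} is a generically immersed interval in $S^2$ or $\mathbb R^2$, with over- and under-passes specified at its double points. It runs from its \textbf{leg} to its \textbf{head}. A \textbf{spherical} or \textbf{planar knotoid} is a class of such diagrams under isotopy of the surface and Reidemeister moves performed away from the ends.
\end{definition}

A \textbf{theta-curve} is a graph in $S^3$ with two vertices $v_0,v_1$ joined by three edges $e_0,e_+,e_-$, taken up to ambient isotopy preserving the labels. It is \textbf{simple} if $e_+\cup e_-$ is unknotted. A knotoid diagram gives a simple theta-curve: take $e_0$ to be the diagram, and join its ends by an over-passing arc $e_+$ and an under-passing arc $e_-$.

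\begin{theorem}\label{thm:turaev}\cite[Sec.~6]{turaev}
This construction is a bijection from spherical knotoids to simple theta-curves.
\end{theorem}

Fix points $v_0,v_1\in\mathbb C\subset S^2$ with $v_0$ directly above $v_1$, and let $L$ be the segment between them.

\begin{definition}\label{def:biframed}\cite{moltmaker}
A \textbf{biframed knotoid diagram} $K$ runs from $v_0$ to $v_1$ and follows $L$ near both ends. Its \textbf{framing} $\fr(K)$ is its writhe. Its \textbf{coframing} is $\cofr(K)=n_0-n_1$, where $n_i\in\Z$ is its winding number about $v_i$. Two diagrams represent the same \textbf{biframed knotoid} if they have the same spherical knotoid, framing and coframing.
\end{definition}

In \cite[Sec.~2.2.4]{moltmaker} this equivalence is defined by moves and then shown to be the one above. Every knotoid occurs with every framing and coframing.

\subsection{Ribbon Graphs}

\begin{definition}
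Let $R$ be a compact oriented surface divided into coupons and directed bands, as in \cite{rt}. We put a coupon on any closed band. A \textbf{ribbon graph} of type $R$ is an embedding $\Gamma:R\to S^3$. Two of them are \textbf{equivalent} if an ambient isotopy carries one map to the other.
\end{definition}

A ribbon graph extends to an orientation-preserving embedding of $R\times[-1,1]$. The closure of the complement is its \textbf{exterior} $E(\Gamma)$. The boundary of the exterior is identified with the fixed surface $\partial(R\times[-1,1])$.

\begin{definition}\cite[Sec.~3.3.2]{moltmaker}
Let $K$ be a biframed knotoid diagram. Place coupons at $v_0$ and $v_1$, and put $e_0=K$. Join the coupons by a band $e_-$ that leaves them to the right of $e_0$, runs alongside $L$, and passes under $K$. Add a band $e_+$ that leaves $v_1$ straight downwards, goes round the outside of the diagram, and reaches $v_0$ from straight above, passing over $K$. With the blackboard framing this is the ribbon graph $\overline K$. We call its type $R_\theta$. The bands $e_0,e_-$ are directed from $v_0$ to $v_1$, and $e_+$ from $v_1$ to $v_0$.
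\end{definition}

\begin{proposition}\label{prop:realization}
The map $K\mapsto\overline K$ is a bijection from biframed knotoids to equivalence classes of ribbon graphs of type $R_\theta$ in which $e_+\cup e_-$ is an unknot of self-linking number $0$. The self-linking numbers of $e_0\cup e_\pm$ are $\fr(K)\pm\varepsilon\cofr(K)$, for a universal sign $\varepsilon$.
\end{proposition}

\begin{proof}
The self-linking number of a cycle of $\overline K$ is the writhe of its diagram. The cycle $e_+\cup e_-$ has no self-crossings, so its self-linking number is $0$.

The number $2\pi\cofr(K)$ is the total change along $K$ of the argument of $(z-v_0)/(z-v_1)$. This argument equals $\pi$ on $L$, and vanishes exactly on the two vertical rays followed by $e_+$. So, up to a universal sign, $\cofr(K)$ is the algebraic intersection number of $K$ with $e_+$. The arc $K$ starts and ends on the same side of the simple closed curve $e_+\cup e_-$. It therefore has the same intersection number with $e_+$ and $e_-$, when both are directed from $v_1$ to $v_0$. It passes under one and over the other, which gives the stated formula.

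Now suppose two ribbon graphs of type $R_\theta$ have the same theta-curve. After an isotopy they agree on the cores of the bands. We may also make them agree on the coupons, because an orientation-preserving homeomorphism of $S^2$ fixing three points is isotopic to the identity relative to those points. They then differ by $t_0,t_+,t_-$ full twists in the three bands. These twists change the three self-linking numbers by $t_++t_-$, $t_0+t_+$ and $t_0+t_-$. Hence a ribbon graph of type $R_\theta$ is determined by its theta-curve and its self-linking numbers.

By Theorem \ref{thm:turaev}, the map $K\mapsto\overline K$ is thus well defined and injective. Twists with $t_++t_-=0$ are realized by adding $t_0$ to the framing and $\varepsilon t_+$ to the coframing. This gives surjectivity.
\end{proof}

\section{Finite Quotients and Marked Boundaries}

In this section we determine what the finite quotients of a $3$-manifold group know about the manifold once its boundary is fixed. We write $\ph M$ for the profinite completion of $\pi_1M$, and homomorphisms between profinite groups are continuous. Fundamental groups of compact $3$-manifolds are residually finite, by \cite{hempel} and geometrization, so $\pi_1M\subset\ph M$.

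\subsection{Counting Homomorphisms}

Let $M$ be a compact connected oriented $3$-manifold whose boundary $\Sigma$ has components $\Sigma_1,\dots,\Sigma_k$. A choice of paths to the base point gives homomorphisms $\iota_j:\pi_1\Sigma_j\to\pi_1M$.

\begin{definition}
A \textbf{boundary condition} in a finite group $G$ is a tuple $\beta$ of homomorphisms $\beta_j:\pi_1\Sigma_j\to G$. We let $Z_G(M;\beta)$ be the number of homomorphisms $\rho:\pi_1M\to G$ such that $\rho\iota_j$ is conjugate to $\beta_j$ for every $j$.

Suppose $M_1$ and $M_2$ have the same oriented boundary $\Sigma$. An isomorphism $f:\ph M_1\to\ph M_2$ is \textbf{marked} if $f\iota_j$ is conjugate to $\iota_j$ in $\ph M_2$ for every $j$.
\end{definition}

Up to normalization, the numbers $Z_G(M;\beta)$ are the coordinates of the untwisted Dijkgraaf-Witten invariant of $M$ \cite{dw}. The next lemma is a routine variant of \cite{dfpr}; compare \cite[Sec.~3]{bs}.

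\begin{lemma}\label{lem:count}
A marked isomorphism exists if and only if $Z_G(M_1;\beta)=Z_G(M_2;\beta)$ for all $G$ and $\beta$.
\end{lemma}

\begin{proof}
A marked isomorphism matches the homomorphisms being counted. Conversely, assume the counts agree. The homomorphisms with image a given subgroup $H\le G$ are counted by a sum of numbers of epimorphisms onto $H$. The sum has one term for each class of boundary conditions in $H$ that becomes conjugate to $\beta$ in $G$. By induction on $|G|$, the numbers of epimorphisms with a given boundary condition also agree.

Let $G_i(n)$ be the finite quotient of $\pi_1M_i$ by the intersection of its normal subgroups of index at most $n$. By the above there is an epimorphism $\pi_1M_1\to G_2(n)$ respecting the $\iota_j$ up to conjugacy. It factors through $G_1(n)$. By symmetry $|G_1(n)|=|G_2(n)|$, so it induces an isomorphism $G_1(n)\to G_2(n)$. Such isomorphisms form an inverse system of non-empty finite sets. An element of the limit is an isomorphism $\ph M_1\to\ph M_2$, and it is marked by compactness.
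\end{proof}

\subsection{Results from the Literature}

We call a compact orientable $3$-manifold \textbf{cusped} if its boundary is a non-empty union of tori and its interior is hyperbolic of finite volume.

\begin{theorem}\label{thm:xu}\cite[Def.~6.1 and Prop.~16.3]{xu}
If $Y$ and $Y'$ are cusped, then every isomorphism $\ph Y\to\ph Y'$ is, up to an inner automorphism of $\ph Y'$, induced by an isomorphism $\pi_1Y\to\pi_1Y'$.
\end{theorem}

By Mostow-Prasad rigidity, the latter is induced by a homeomorphism.

\begin{theorem}\label{thm:wz}\cite[Thms.~A and 4.3]{wz19}
Let $X,X'$ be closed orientable $3$-manifolds and $f:\ph X\to\ph X'$ an isomorphism.
\begin{enumerate}
\item There is a bijection between the irreducible prime summands of $X$ and $X'$ such that $f$ carries the completed group of each summand to a conjugate of the completed group of its partner.
\item If $X$ and $X'$ are irreducible, there is an $f$-equivariant isomorphism between the profinite Bass-Serre trees of their JSJ decompositions.
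\end{enumerate}
\end{theorem}

The stabilizers in (ii) are the conjugates of the profinite completions of the groups of the pieces and tori \cite{wz10}. A group that fixes two vertices also fixes an edge. So a non-abelian subgroup fixes at most one vertex; see \cite[Sec.~4]{wz19}.

A family of subgroups $H_i$ is \textbf{malnormal} if $H_i\cap gH_jg^{-1}\ne1$ implies $i=j$ and $g\in H_i$.

\begin{theorem}\label{thm:facts}\leavevmode
\begin{enumerate}
\item The factors of a free profinite product of finitely many groups form a malnormal family, and every finite subgroup is conjugate into a factor \cite{hr}.
\item If $Y$ is cusped, the closures in $\ph Y$ of the groups of its boundary tori form a malnormal family \cite[Lemma 4.5]{wz17}.
\item If $Y$ is cusped, $P\le\pi_1Y$ is abelian and $a\in\pi_1Y$, then $PaP$ is closed in the profinite topology of $\pi_1Y$ \cite{hwz}.
\end{enumerate}
\end{theorem}

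We will use the last two facts to turn a profinite conjugation into an ordinary one.

\begin{lemma}\label{lem:conj}
Let $Y$ be cusped, and let $H\le\pi_1Y$ be a non-abelian subgroup containing the group $P$ of a boundary torus. If $g\in\ph Y$ and $gHg^{-1}\subset\pi_1Y$, then $g\in\pi_1Y$.
\end{lemma}

\begin{proof}
The subgroup $gPg^{-1}\cong\Z^2$ of $\pi_1Y$ is conjugate in $\pi_1Y$ into the group of a boundary torus. By malnormality $g\in\pi_1Y\cdot\overline P$, so we may assume $g\in\overline P$.

Choose $a\in H\setminus P$. By Theorem \ref{thm:facts}(iii) we have $a\notin\overline P$, and
\[
gag^{-1}\in\pi_1Y\cap\overline Pa\overline P=PaP.
\]
Write $gag^{-1}=pap'$ with $p,p'\in P$. Then $a^{-1}(p^{-1}g)a=p'g$ lies in $a^{-1}\overline Pa\cap\overline P=1$. Hence $g=p$.
\end{proof}

\subsection{Closed Manifolds}\label{sub:closed}

In this subsection $X$ and $X'$ are closed, orientable and irreducible, each has a cusped JSJ piece, and $f:\ph X\to\ph X'$ is an isomorphism. The two sides of a JSJ torus count as different boundary components of pieces.

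Theorem \ref{thm:wz}(ii) gives bijections $Y\mapsto Y'$ of pieces and $T\mapsto T'$ of tori that respect incidence. Restricting conjugates of $f$ to stabilizers gives isomorphisms
\[
f_Y:\ph Y\to\ph Y',\qquad f_T:\ph T\to\ph T'.
\]
The map $f_Y$ is well defined up to inner automorphisms of $\ph Y'$. The map $f_T$ is well defined because $\ph T'$ is abelian. If $T$ is a boundary component of $Y$, with inclusion $\iota_T$, then
\begin{equation}\label{eq:compatible}
f_Y\circ\iota_T\ \text{ is conjugate in }\ph Y'\text{ to }\ \iota_{T'}\circ f_T.
\end{equation}
We call $T$ \textbf{integral} if $f_T(\pi_1T)\subset\pi_1T'$. The only integers that are units of $\Zh$ are $\pm1$, so $f_T$ then has a matrix in $GL_2(\Z)$.

\begin{lemma}\label{lem:hyp}
A piece $Y$ is cusped if and only if $Y'$ is. In that case $f_Y$ is induced, up to an inner automorphism, by a homeomorphism $Y\to Y'$. This homeomorphism takes each boundary torus $T$ to $T'$ and induces $f_T$ on it.
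\end{lemma}

\begin{proof}
In the completed group of a Seifert piece, the fibre has an open centralizer. In that of a cusped piece, an element with open centralizer commutes with a non-trivial element of every conjugate of $\ph T$. By malnormality it lies in all these conjugates and so is trivial. This proves the first claim. The homeomorphism comes from Theorem \ref{thm:xu}, and the last claim follows from \eqref{eq:compatible} and malnormality.
\end{proof}

We turn to Seifert pieces. No piece is a solid torus or $T^2\times I$. On the twisted interval bundle over the Klein bottle we use the fibration over the disc with two cone points. The group $\Omega$ of the base orbifold is then always a free product of at least two non-trivial cyclic groups. Writing $h$ for a regular fibre, we have an exact sequence
\[
1\to\overline{\langle h\rangle}\cong\Zh\to\ph Y\to\widehat\Omega\to1.
\]

\begin{lemma}\label{lem:seifert}
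Let $Y$ be a Seifert piece.
\begin{enumerate}
\item The map $f_Y$ takes $\overline{\langle h\rangle}$ onto $\overline{\langle h'\rangle}$.
\item Suppose one boundary torus of $Y$ is integral. Then for every boundary torus $T$ the map $f_T$ takes the fibre to the fibre, up to sign. With respect to the boundary orientations, all these maps have the same determinant, which is $\pm1$.
\item If all boundary tori of $Y$ are integral, there is a homeomorphism $Y\to Y'$ inducing $f_T$ on each of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Theorem \ref{thm:facts}(i), the centralizer of a non-trivial element of a free factor of $\widehat\Omega$ lies in that factor. So $\widehat\Omega$ has trivial centre. If the base is orientable, it follows that $\overline{\langle h\rangle}$ is the centre of $\ph Y$.

If the base is non-orientable, $\Omega$ has an infinite cyclic factor $\langle v\rangle$, where $v$ inverts $h$. An element of $\widehat\Omega$ with open centralizer commutes with a non-trivial power of $v$, so it lies in $\overline{\langle v\rangle}$. That subgroup is not open, so the element is trivial. Thus $\overline{\langle h\rangle}$ is the set of elements of $\ph Y$ with open centralizer, and $\ph Y$ has trivial centre. This proves (i), and shows that the two bases are both orientable or both non-orientable.

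\smallskip
\emph{Parts (ii) and (iii) for orientable bases.} Orient the base and the fibres. On each boundary torus $T_j$ choose a curve $c_j$ that projects homeomorphically onto the oriented boundary circle of the base. Then
\[
\pi_1Y=\Big\langle h,a_i,c_j,x_l,y_l\ \Big|\ h\text{ central},\ a_i^{p_i}h^{q_i}=1,\ \prod a_i\prod c_j\prod[x_l,y_l]=h^b\Big\rangle,
\]
with $0<q_i<p_i$. The genus, the pairs $(p_i,q_i)$ and $b$ are the Seifert invariants of the closed manifold $Y(c)$ obtained by Dehn filling along the $c_j$. The cores of the fillings are regular fibres. We use primes for the corresponding data of $Y'$.

In additive notation, (i) gives
\[
f_{T_j}(h)=\kappa h',\qquad f_{T_j}(c_j)=\alpha_jc_j'+\nu_jh',
\]
with $\kappa,\alpha_j\in\Zh^\times$ and $\nu_j\in\Zh$. Since the boundary is non-empty, $H_1(\Omega')$ is the direct sum of the groups $\langle a_i'\rangle\cong\Z/p_i'$ and a free abelian group. A basis of the latter consists of the $x_l'$, the $y_l'$, and all but one of the $c_j'$. The element $\sum c_j=-\sum a_i$ of $H_1(\Omega)$ is torsion. Hence $\sum\alpha_jc_j'$ is torsion in $H_1(\Omega')\otimes\Zh$, which forces all the $\alpha_j$ to be equal. If one torus is integral, then $\kappa$ and this common value are $\pm1$. This proves (ii).

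For (iii), reorient the base and fibres of $Y'$ so that $\kappa=\alpha_j=1$, and choose $c_j'=f_{T_j}(c_j)$. By Theorem \ref{thm:facts}(i), the conjugacy classes of maximal non-trivial finite subgroups of $\widehat\Omega$ are those of the $\langle a_i\rangle$. So after reindexing $p_i=p_i'$, and $f_Y(a_i)$ is conjugate to $(a_i')^{r_i}(h')^{s_i}$ with $r_i\in\Z$ and $s_i\in\Zh$. In $H_1(\Omega')\otimes\Zh$ we get
\[
\sum r_ia_i'=-\sum c_j'=\sum a_i'.
\]
Thus $r_i\equiv1\pmod{p_i}$, and we may take $r_i=1$. Raising $f_Y(a_i)$ to the power $p_i$ gives $q_i'-q_i=p_is_i$. Hence $q_i=q_i'$ and $s_i=0$. The last relator now gives $bh'=b'h'$ in $H_1(Y')$. Since $h'$ has infinite order there, $b=b'$. Comparing the ranks of $H_1(\Omega)$ and $H_1(\Omega')$ shows that the genera agree.

Seifert's classification \cite{orlik} now gives a fibre-preserving homeomorphism $Y(c)\to Y'(c')$ that preserves the orientations of base and fibre. By moving regular fibres we may assume that it matches the filling solid tori. Its restriction to $Y$ sends $h$ to $h'$ and $c_j$ to $c_j'$, as required.

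\smallskip
\emph{Parts (ii) and (iii) for non-orientable bases.} Let $\widetilde Y\to Y$ be the double cover corresponding to the centralizer of $h$. Its base is orientable. By (i), $f_Y$ restricts to an isomorphism $\ph\widetilde Y\to\ph\widetilde Y'$. Each boundary torus $T$ has two lifts, and the restriction matches them with the two lifts of $T'$ so that \eqref{eq:compatible} holds with the same map $f_T$. The orientable case therefore gives (ii).

For (iii), orient $Y'$ so that all $f_{T_j}$ preserve orientation. Choose curves $c_j$ meeting the fibre once, and put $c_j'=f_{T_j}(c_j)$. By the orientable case, the double covers of $Y(c)$ and $Y'(c')$ have the same Seifert invariants. Passing to this cover doubles the Euler characteristic of the base, the Euler number, and the multiplicity of each pair $(p_i,q_i)$. So $Y(c)$ and $Y'(c')$ have the same invariants, and there is an orientation- and fibre-preserving homeomorphism between them. Sliding a regular fibre round an orientation-reversing loop of the base reverses it. We can therefore match the cores of the fillings with any prescribed orientations, and finish as before.
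\end{proof}

\begin{proposition}\label{prop:closed}
There is a homeomorphism $F:X\to X'$ that takes each piece $Y$ to $Y'$ and, when $Y$ is cusped, induces $f_Y$ up to an inner automorphism of $\ph Y'$.
\end{proposition}

\begin{proof}
We first show that all tori are integral. This holds for tori adjacent to a cusped piece, by Lemma \ref{lem:hyp}. Suppose a Seifert piece $Y$ has an integral boundary torus, and let $T$ be a boundary torus of $Y$ with a Seifert piece on its other side. By Lemma \ref{lem:seifert}(ii), we can choose bases $(c,h)$ and $(c',h')$ with
\[
f_T(h)=h',\qquad f_T(c)=c'+\nu h'\qquad(\nu\in\Zh).
\]
Let the fibres from the other side be $pc+qh$ and $p'c'+q'h'$. Then $p\ne0$, since fibres do not match across a JSJ torus. By Lemma \ref{lem:seifert}(i), there is $\lambda\in\Zh^\times$ with
\[
p=\lambda p',\qquad p\nu+q=\lambda q'.
\]
The first equation gives $p\Zh=p'\Zh$, so $p=\pm p'$. As $\Zh$ is torsion-free, $\lambda=\pm1$. The second then gives $p\nu\in\Z\cap p\Zh=p\Z$, so $\nu\in\Z$ and $T$ is integral. The JSJ graph is connected, so all tori are integral.

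Lemmas \ref{lem:hyp} and \ref{lem:seifert}(iii) now give homeomorphisms $Y\to Y'$ for all pieces. On the two sides of a torus $T$ they both induce $f_T$, so they are isotopic there. We adjust them in collars and glue.
\end{proof}

\subsection{Manifolds with Boundary}

A compact connected oriented $3$-manifold $M$ is a connected sum of irreducible manifolds with non-empty boundary and a closed manifold $C$, which may be $S^3$. Fix such a decomposition, and let $M^\circ$ be the disjoint union of the summands with boundary. Thus $\partial M^\circ=\partial M$.

\begin{theorem}\label{thm:manifolds}
Let $M_1,M_2$ be compact connected oriented $3$-manifolds with the same non-empty oriented boundary $\Sigma$. The following are equivalent:
\begin{enumerate}
\item $Z_G(M_1;\beta)=Z_G(M_2;\beta)$ for every finite group $G$ and boundary condition $\beta$.
\item There is a marked isomorphism $f:\ph M_1\to\ph M_2$.
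\item The identity of $\Sigma$ extends to a homeomorphism $M_1^\circ\to M_2^\circ$, and $\ph C_1\cong\ph C_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:count} shows that (i) and (ii) are equivalent. The group $\pi_1M$ is the free product of the groups of the summands. Hence $Z_G(M;\beta)$ is the product of $|\Hom(\pi_1C,G)|$ and the corresponding numbers for the components of $M^\circ$. So (iii) implies (i).

The same formula shows that (i) and the first half of (iii) imply the second half. Indeed, take $\beta$ trivial, cancel the non-zero factors coming from $M^\circ$, and apply Lemma \ref{lem:count} to $C_1$ and $C_2$. It remains to deduce the first half of (iii) from (ii).

\smallskip
\emph{Step 1: compressing the boundary.} We induct on the sum of the squares of the genera of the $\Sigma_j$. Suppose an essential simple closed curve $\gamma\subset\Sigma$ is null-homotopic in one of the manifolds. By (ii) and residual finiteness, it is null-homotopic in both. It is then null-homotopic in $M_i^\circ$, so by Dehn's lemma it bounds a disc $D_i\subset M_i^\circ$. We keep $D_i$ away from the balls used to form the connected sum.

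Let $M_i^+$ be $M_i$ with a $2$-handle attached along $\gamma$, and let $\Sigma^+$ be the new boundary. We have $\pi_1M_i^+=\pi_1M_i$. The map $f$ is still marked, since loops in $\Sigma^+$ can be pushed into $\Sigma\setminus\gamma$. The disc $D_i$ and the core of the handle form a sphere. Splitting along this sphere shows that we may take $(M_i^+)^\circ$ to be $M_i^\circ$ cut along $D_i$, with the two copies of $D_i$ as the new discs of $\Sigma^+$. By induction, the identity of $\Sigma^+$ extends to a homeomorphism of these cut manifolds. Regluing the discs gives the required homeomorphism $M_1^\circ\to M_2^\circ$.

We may therefore assume that $\Sigma$ is incompressible in both manifolds. A sphere in $\Sigma$ bounds a ball component of both $M_1^\circ$ and $M_2^\circ$. We fill in these spheres and assume that all $\Sigma_j$ have positive genus.

\smallskip
\emph{Step 2: capping off.} By Myers \cite{myers}, a handlebody bounded by $\Sigma_j$ contains a knot whose exterior $A_j$ is irreducible, has incompressible boundary, and contains no essential annulus or torus. By hyperbolization, $\pi_1A_j$ is non-abelian and has no infinite cyclic normal subgroup. Write $\partial A_j=\Sigma_j\sqcup T_j$. Glue a figure-eight knot exterior $Q_j$ to $T_j$, and put
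\[
N_j=A_j\cup Q_j,\qquad X_i=M_i\cup N_1\cup\dots\cup N_k.
\]
Let $g_j\in\ph M_2$ satisfy $f\iota_j=g_j\iota_jg_j^{-1}$. By van Kampen's theorem, $f$ extends to a homomorphism $\ph X_1\to\ph X_2$ that acts on $\pi_1N_j$ as conjugation by $g_j$. The same construction applied to $f^{-1}$ and the elements $f^{-1}(g_j)^{-1}$ gives an inverse. From now on we use only that
\begin{equation}\label{eq:caps}
\text{$f:\ph X_1\to\ph X_2$ is an isomorphism acting on each $\pi_1N_j$ by a conjugation.}
\end{equation}

\emph{Step 3: separating the summands.} Each component of $M_i^\circ$, together with its caps $N_j$, is an irreducible summand of $X_i$. Apply Theorem \ref{thm:wz}(i). By \eqref{eq:caps} and the malnormality of free factors, the summand of $X_1$ containing $N_j$ is paired with the summand of $X_2$ containing $N_j$. So paired summands contain the same caps. A conjugate of $f$ restricts to an isomorphism between their completed groups. By malnormality again, this restriction satisfies \eqref{eq:caps}. We may therefore assume that $M_1$ and $M_2$ are irreducible.

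\smallskip
\emph{Step 4: locating the caps.} Put $X_i^-=M_i\cup A_1\cup\dots\cup A_k$. As $A_j$ has no essential annulus or torus, the JSJ tori of $X_i^-$ can be isotoped off the interior of every $A_j$. So $A_j$ lies in a piece $Y_{ij}$, which has $T_j$ as a boundary torus. This piece is not Seifert, since otherwise the fibre on $T_j$ would generate an infinite cyclic normal subgroup of $\pi_1A_j$. It is therefore cusped. The JSJ pieces of $X_i$ are thus those of $X_i^-$ together with the $Q_j$.

Let $F:X_1\to X_2$ be given by Proposition \ref{prop:closed}. The groups $\pi_1Q_j$ and $\pi_1A_j$ are non-abelian, so each fixes a single vertex of each profinite tree. By \eqref{eq:caps}, it follows that $F(Q_j)=Q_j$ and $F(Y_{1j})=Y_{2j}$. It also follows that $f_{Y_{1j}}$ may be chosen to be the identity on $\pi_1A_j$. Hence the map $F_*:\pi_1A_j\to\pi_1Y_{2j}$ is conjugation by an element of $\ph Y_{2j}$. By Lemma \ref{lem:conj} this element lies in $\pi_1Y_{2j}$.

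All these manifolds are aspherical. So $F$ restricts to a homeomorphism $X_1^-\to X_2^-$ that is homotopic to the inclusion on each $A_j$.

\smallskip
\emph{Step 5: straightening $F$.} The group $\pi_1A_j$ is non-abelian and contains $\Z^2$, so it embeds in no orientable surface group. It therefore fixes exactly one vertex in the Bass-Serre tree of the splitting of $X_2^-$ along any set of components of $\Sigma$. Consequently, if $F(A_j)$ lies in one part of such a splitting, then $A_j$ lies in the same part, and $F|_{A_j}$ is homotopic to the inclusion within that part.

Suppose $F$ is already the identity on $A_1,\dots,A_{j-1}$. Then $F|_{A_j}$ is homotopic to the inclusion within $W=M_2\cup A_j\cup\dots\cup A_k$. Homotopic closed incompressible surfaces in an irreducible manifold are ambient isotopic relative to its boundary \cite[Cor.~5.5]{waldhausen}. So after an isotopy of $W$ we have $F(\Sigma_j)=\Sigma_j$. By the previous paragraph $F(A_j)=A_j$, and $F|_{A_j}$ is homotopic to the identity within $A_j$.

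The manifold $A_j$ is Haken, has incompressible boundary and is not an interval bundle. Hence $F|_{A_j}$ is isotopic to the identity \cite[Thm.~7.1]{waldhausen}. We extend this isotopy across a collar of $\Sigma_j$. After $k$ rounds $F$ is the identity on every $A_j$. It then restricts to a homeomorphism $M_1\to M_2$ that is the identity on $\Sigma$.
\end{proof}

\begin{remark}
The condition $\ph C_1\cong\ph C_2$ cannot be replaced by $C_1\cong C_2$, because there are non-homeomorphic torus bundles with isomorphic profinite completions \cite{funar}.
\end{remark}

\section{Quantum Knotoid Invariants}

We now express the numbers $Z_G$ as Reshetikhin-Turaev invariants and deduce the completeness theorems. Afterwards we return to braided groups.

\subsection{Reshetikhin-Turaev Invariants from Finite Groups}

A \textbf{colouring} of $R$ in a ribbon category assigns objects to the bands and compatible morphisms to the coupons. Together with a ribbon graph $\Gamma$ of type $R$, it determines an endomorphism $\varphi(\Gamma)$ of the unit object. This depends only on the colouring and the equivalence class of $\Gamma$ \cite{rt}. We read diagrams from top to bottom.

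For a finite group $G$, let $\mathcal C_G$ be the category of finite-dimensional modules over the Drinfeld double of $\mathbb CG$. Its objects are $G$-graded representations of $G$ in which the degree satisfies $|gx|=g|x|g^{-1}$. Its braiding and twist are
\[
\Psi(x\otimes y)=(|x|\cdot y)\otimes x,\qquad \nu(x)=|x|\cdot x,
\]
and its duality maps are those of vector spaces. We draw $\Psi$ with the strand carrying $x$ on top. The other convention replaces every graph by its mirror image, which does not affect completeness.

For $a\in G$, let $V_a$ have basis $\{[x]:x\in G\}$, with $g\cdot[x]=[gx]$ and with $[x]$ of degree $xax^{-1}$. The next lemma is a form of the familiar colouring invariants of \cite{fy}.

\begin{lemma}\label{lem:colour}
Let $\beta$ be a boundary condition in $G$ on $\Sigma=\partial(R\times[-1,1])$, and let $z_j$ be the order of the centralizer of the image of $\beta_j$. There is a colouring of $R$ in $\mathcal C_G$ such that every ribbon graph $\Gamma$ of type $R$ satisfies
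\[
\varphi(\Gamma)=Z_G(E(\Gamma);\beta)\prod_jz_j.
\]
\end{lemma}

\begin{proof}
Choose a point $p_c\in R\times\{1\}$ above each coupon $c$. Extend $\beta$ to a homomorphism from the fundamental groupoid of $\Sigma$ on these points to $G$, composing paths from right to left. For a band $e$ from a coupon $s$ to a coupon $t$, let $\ell_e$ be the path from $p_s$ to $p_t$ along the top of $e$. Let $\mu_e$ be the meridian of $e$ based at $p_s$. These paths generate the groupoid. Put $a_e=\beta(\mu_e)$ and $u_e=\beta(\ell_e)$.

Colour $e$ by $V_{a_e}$. Colour each coupon by the sum, over $x\in G$, of the matrix unit that labels every band starting at the coupon by $[x]$, and every band $e$ ending there by $[xu_e]$. Dual bases are used where the direction of a band requires them. This map is $G$-equivariant. It preserves degrees because $\beta$ respects the relation among the meridians at the coupon.

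Draw $\Gamma$ with the blackboard framing and its coupons face up. Put the base point of $E(\Gamma)$ above the diagram, and join it straight down to each $p_c$. Then $\varphi(\Gamma)$ counts the choices of an element $x_c$ for each coupon and a basis vector for each arc that satisfy the coupon rules and the crossing rule. The crossing rule multiplies the label of the under-strand by the degree of the over-strand or by its inverse.

The degrees of the labels therefore satisfy the Wirtinger relations, and define a homomorphism $\rho:\pi_1E(\Gamma)\to G$. Along a band $e$, the label is multiplied in total by $\rho(\ell_e)$. So the labellings correspond bijectively to the pairs $(\rho,(x_c))$ such that
\[
\rho(\mu_e)=x_sa_ex_s^{-1},\qquad \rho(\ell_e)=x_tu_ex_s^{-1}
\]
for every band $e$ from $s$ to $t$. These equations say that $(x_c)$ conjugates $\beta$ to the restriction of $\rho$ to $\Sigma$. For given $\rho$, there are $\prod z_j$ solutions if $\rho$ is counted by $Z_G(E(\Gamma);\beta)$, and none otherwise.
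\end{proof}

\begin{theorem}\label{thm:ribbon}
Two ribbon graphs $\Gamma_1,\Gamma_2$ of type $R$ are equivalent if and only if $\varphi(\Gamma_1)=\varphi(\Gamma_2)$ for every finite group $G$ and every colouring of $R$ in $\mathcal C_G$. The colourings of Lemma \ref{lem:colour} suffice.
\end{theorem}

\begin{proof}
Suppose the values agree on these colourings. By Lemma \ref{lem:colour}, the exteriors satisfy condition (i) of Theorem \ref{thm:manifolds}. By Alexander's theorem, the closed summand of a submanifold of $S^3$ is $S^3$. So the identity of $\Sigma$ extends to a homeomorphism $E(\Gamma_1)\to E(\Gamma_2)$. Extend it by the identity of $R\times[-1,1]$. The result is an orientation-preserving homeomorphism of $S^3$ carrying $\Gamma_1$ to $\Gamma_2$, and such a homeomorphism is isotopic to the identity. The converse is the invariance of $\varphi$.
\end{proof}

\subsection{Complete Invariants of Knotoids}

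\begin{definition}\label{def:phi}
Let $B$ be an object of a ribbon category, equipped with any morphisms $\Delta:B\to B\otimes B$ and $m:B\otimes B\to B$. For a biframed knotoid $K$, define $\varphi_\theta^B(K)=\varphi(\overline K)$, where every band is coloured by $B$, the coupon at $v_0$ by $\Delta$, and the coupon at $v_1$ by $m$.
\end{definition}

When $B$ is a braided group with its coproduct and product, this is the invariant of \cite[Sec.~3.3.2]{moltmaker}. We will use the following objects instead.

\begin{definition}
Let $G$ be a finite group, and let $a,b,u,v\in G$ satisfy $uau^{-1}\,vbv^{-1}=ab$. Put
\[
B(G;a,b,u,v)=V_a\oplus V_b\oplus V_{ab}.
\]
Define $\Delta$ and $m$ by
\begin{align*}
\Delta&:V_{ab}\to V_a\otimes V_b,&[x]&\mapsto[x]\otimes[x],\\
m&:V_a\otimes V_b\to V_{ab},&[xu]\otimes[xv]&\mapsto[x],
\end{align*}
and let them vanish on all other basis vectors.
\end{definition}

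\begin{theorem}\label{thm:main}
For every $(B,\Delta,m)$, the scalar $\varphi_\theta^B(K)$ is an invariant of biframed knotoids. Two biframed knotoids $K_1,K_2$ are equivalent if and only if
\[
\varphi_\theta^B(K_1)=\varphi_\theta^B(K_2)\qquad\text{for every }B=B(G;a,b,u,v).
\]
In particular, evaluating at framing and coframing $0$ gives a complete invariant of spherical knotoids.
\end{theorem}

\begin{proof}
Invariance follows from Proposition \ref{prop:realization} and the invariance of $\varphi$.

For $R=R_\theta$ the surface $\Sigma$ is connected of genus two. In the proof of Lemma \ref{lem:colour}, we may extend any $\beta$ to the groupoid so that $u_{e_+}=1$. Put $a=a_{e_0}$, $b=a_{e_-}$, $u=u_{e_0}$ and $v=u_{e_-}$. The relations at the two coupons read $a_{e_+}=ab$ and $a_{e_+}=uau^{-1}vbv^{-1}$. The colouring of Lemma \ref{lem:colour} then puts $V_a,V_b,V_{ab}$ on $e_0,e_-,e_+$, and the above maps $\Delta,m$ on the coupons.

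Now expand $\varphi_\theta^B(K)$, for $B=B(G;a,b,u,v)$, as a sum over the choices of a summand of $B$ on each band. Only this colouring contributes. Hence
\begin{equation}\label{eq:count}
\varphi_\theta^B(K)=z_1\,Z_G(E(\overline K);\beta)=|G|\cdot\#\{\rho:\pi_1E(\overline K)\to G\ \mid\ \rho|_{\pi_1\Sigma}=\beta\}.
\end{equation}
If these numbers agree for $K_1$ and $K_2$, then $\overline{K_1}$ and $\overline{K_2}$ are equivalent by Theorem \ref{thm:ribbon}. So $K_1$ and $K_2$ are equivalent by Proposition \ref{prop:realization}.
\end{proof}

\begin{remark}
The right-hand side of \eqref{eq:count} is multiplicative under direct products of the data $(G;a,b,u,v)$, and equals $1$ for the trivial group. Distinct biframed knotoids therefore give distinct characters of a monoid. By Dedekind's lemma, these functions of $(G;a,b,u,v)$ are even linearly independent.
\end{remark}

\begin{remark}
No finite list of groups suffices. If $N$ is a common multiple of their exponents, then $\nu^N=1$ on all objects, and hence $\Psi^{2N}=1$. So the knotoid obtained by cutting open the $(2,2N+1)$ torus knot has the same invariants as the trivial knotoid with the same framing and coframing.
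\end{remark}

Planar knotoids need one more edge, to record the point at infinity. Let $\Pi$ be a large disc with small open discs about $v_0$ and $v_1$ removed. Identify $\Pi\times[-1,1]$ with the exterior of a fixed unknotted ribbon theta-graph, whose three edges have the circles of $\partial\Pi$ as meridians. A planar knotoid $K$ has a diagram as in Definition \ref{def:biframed}. By adding kinks, and spirals at the two ends, we can arrange that $\fr=n_0=n_1=0$. This diagram gives a framed arc in $\Pi\times[-1,1]$. Attaching its ends to the theta-graph in a fixed way gives a tetrahedral ribbon graph $\widetilde K$.

\begin{corollary}\label{cor:planar}
Two planar knotoids $K_1,K_2$ are equivalent if and only if $\varphi(\widetilde K_1)=\varphi(\widetilde K_2)$ for all finite $G$ and all colourings in $\mathcal C_G$.
\end{corollary}

\begin{proof}
The pure mapping class group of the plane with two marked points is trivial. So equivalent diagrams are related by framed Reidemeister moves and isotopies relative to $\partial\Pi$, together with the insertion of kinks and of spirals at the ends. Each such insertion changes exactly one of $\fr,n_0,n_1$ by $\pm1$, and commutes with the other moves. Thus the class of $\widetilde K$ depends only on $K$.

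Conversely, suppose the invariants agree. The proof of Theorem \ref{thm:ribbon} gives a homeomorphism of $\Pi\times[-1,1]$ that fixes the boundary and carries one arc to the other. A homeomorphism of a handlebody that fixes the boundary is isotopic to the identity relative to the boundary. So the arcs are isotopic, and their diagrams are related by Reidemeister moves in $\Pi$.
\end{proof}

\subsection{Invariants from Braided Groups}

Finally we show that Theorem \ref{thm:main} fails if $B$ is required to be a braided group. We use two facts about the antipode $S$ of a Hopf algebra in a ribbon category. First,
\begin{equation}\label{eq:antipode}
S\,m=m\,\Psi\,(S\otimes S),\qquad \Delta\,S=(S\otimes S)\,\Psi\,\Delta;
\end{equation}
see \cite[Ch.~9]{majid}. Second, $S$ is invertible. This holds in any rigid braided category with split idempotents \cite{bklt} (see also \cite{takeuchi}), and the general case follows by passing to the idempotent completion.

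For a framed $2$-string link $\tau$, let $\Theta(\tau)$ be the ribbon graph obtained by putting the coupon $v_0$ above $\tau$ and the coupon $v_1$ below it, and closing up with $e_+$. The first strand becomes $e_0$ and the second becomes $e_-$. Let $\tau'$ be the conjugate of $\tau$ by a single crossing, chosen so that $\varphi(\tau')=\Psi\varphi(\tau)\Psi^{-1}$.

\begin{lemma}\label{lem:flip}
For every braided group $B$, the graphs $\Theta(\tau)$ and $\Theta(\tau')$ have the same value when coloured as in Definition \ref{def:phi}.
\end{lemma}

\begin{proof}
Put $t=\varphi(\tau):B\otimes B\to B\otimes B$. By naturality of the braiding and the duality maps, $S\otimes S$ commutes with $t$ and with $\Psi$. Using \eqref{eq:antipode} and the cyclicity of the trace,
\begin{align*}
\tr(m\,t\,\Delta)&=\tr(S\,m\,t\,\Delta\,S^{-1})\\
&=\tr\big(m\,\Psi\,(S\otimes S)\,t\,\Psi^{-1}(S^{-1}\otimes S^{-1})\,\Delta\big)\\
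&=\tr(m\,\Psi\,t\,\Psi^{-1}\Delta).
\end{align*}
The first and last terms are the values of $\Theta(\tau)$ and $\Theta(\tau')$.
\end{proof}

\begin{theorem}\label{thm:hopf}
There are infinitely many pairs $K_r,K_r'$ of distinct spherical knotoids which, when given framing and coframing $0$, satisfy
\[
\varphi_\theta^B(K_r)=\varphi_\theta^B(K_r')
\]
for every braided group $B$ in every ribbon category.
\end{theorem}

\begin{proof}
For $r\ge2$, let $J_r$ be the Whitehead link with one component replaced by its $(r,1)$-cable, which winds $r$ times longitudinally. Both components of $J_r$ are unknots, and their linking number is $0$. The JSJ decomposition of its exterior has two pieces: the hyperbolic Whitehead link exterior, and a cable space with an exceptional fibre of order $r$. One component of $J_r$ is adjacent to each piece. So no homeomorphism of $S^3$ exchanges the components, and the links $J_r$ are pairwise distinct.

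Choose a $2$-string link $\tau_r$ with closure $J_r$, and give both strands framing $0$. The closure of $\tau_r'$ is $J_r$ with its components numbered in the other order. In both $\Theta(\tau_r)$ and $\Theta(\tau_r')$, the cycle $e_+\cup e_-$ is unknotted and all three cycles have self-linking number $0$. By Proposition \ref{prop:realization}, these graphs are $\overline{K_r}$ and $\overline{K_r'}$ for biframed knotoids of framing and coframing $0$. Their invariants agree by Lemma \ref{lem:flip}.

The surface $\Theta(\tau)$ is a pair of pants. Its boundary circles parallel to $e_0\cup e_+$ and $e_-\cup e_+$ form the closure of $\tau$, as an ordered link. An equivalence between $\overline{K_r}$ and $\overline{K_r'}$ would therefore exchange the components of $J_r$, which is impossible. So $K_r$ and $K_r'$ are distinct biframed knotoids. Since their framings and coframings agree, they are distinct as spherical knotoids. Different values of $r$ give different pairs, because the links $J_r$ differ.
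\end{proof}

We close with two questions that are not settled here. The maps $m$ and $\Delta$ of $B(G;a,b,u,v)$ are associative and coassociative, since all their triple composites vanish, but they do not form a bialgebra. We do not know whether bialgebras without antipode give a complete family. Nor do we know whether Lemma \ref{lem:flip} accounts for all the pairs that braided groups fail to distinguish.

\end{document}
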